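\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
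\newcommand{\hf}{\widehat f_n}
\newcommand{\hB}{\widehat B}

\begin{document}
\begin{frontmatter}

\title{Minimax Drift Estimation for L\'evy-Driven Stochastic Differential
Equations with Heavy-Tailed Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the drift of a discretely observed $d$-dimensional L\'evy-driven
stochastic differential equation by sparse ReLU networks, assuming only that the
large jumps have a moment of order $\alpha\in(1,2]$. We prove an oracle
inequality for a clipped min--max version of the least-squares criterion. For
$\alpha=2$ it yields the bound that Noguchi and Ogihara obtained under
exponential tails, and the logarithmic factor caused by dependence can be
removed. For compositional drifts observed at high frequency we determine the
minimax rate up to constants, for every polynomial mixing rate and every
$\alpha\ne(d+2)/(d+1)$. At the excluded exponent the bounds differ by a squared
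logarithm. Finite variance suffices for the diffusion rate, with no logarithmic
loss. For infinite variance, the Lipschitz continuity of the jump coefficient
permits a multiscale correction of the truncation bias, and the resulting rate
has a phase transition at $\alpha=(d+2)/(d+1)$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be the $\R^d$-valued solution of
\begin{equation}\label{eq:model}
dX_t=b(X_t)\,dt+\Sigma(X_t)\,dW_t+\int_{\R^m}\Xi(X_{t-})z\,\widetilde N(dt,dz),
\qquad X_0=\eta .
\end{equation}
In this equation $W$ is a $d$-dimensional Brownian motion and $\widetilde N$ is
the compensated version of a Poisson random measure with intensity
$dt\,\nu(dz)$. These two and $\eta$ are independent. The coefficients $\Sigma$
and $\Xi$ take values in $\R^{d\times d}$ and $\R^{d\times m}$, and $m$ is
arbitrary. The data are $X_0,X_\Delta,\dots,X_{n\Delta}$, and $T:=n\Delta$ is the
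time horizon. We fix a component $i$, put $I:=[0,1]^d$, and seek to recover
$f_0:=b^i\one_I$ without knowing $\Sigma$, $\Xi$ or $\nu$.

For diffusions, Oga and Koike~\cite{OK} analysed least squares over the sparse
networks of Schmidt-Hieber~\cite{SH}. Noguchi and Ogihara~\cite{NO} extended the
analysis to \eqref{eq:model} with $m=d$. They assume that $\nu$ has exponential
tails, that $\Xi$ is bounded and that $X$ is exponentially $\beta$-mixing. For
networks of depth $L$ and sparsity $s$, their Theorem~3.1 bounds the risk by the
optimization and approximation errors plus a multiple of
\begin{equation}\label{eq:old}
\frac{s(L\log s+\log T)\log T}{T}+\Delta .
\end{equation}
For compositional drifts this gives the rate $\phi_n\log^4T$, against a lower
bound $\phi_n$. Here $\phi_n=T^{-2/(2+\gamma)}$, and $\gamma$ is the effective
ratio of dimension to smoothness. Both papers leave heavy-tailed jumps open, and
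Oga and Koike also raise the question of removing the logarithms. Other work on
jump diffusions includes Schmisser~\cite{Sch} on projection estimators in
dimension one, Dexheimer~\cite{Dex} on kernel estimators from continuous records,
and Dexheimer and Jeszka~\cite{DJ} on sparse linear drifts under a moment of order
greater than two.

Independent regression suggests that heavy tails call for a different criterion.
Fan, Gu and Zhou~\cite{FGZ} showed that least-squares and Huber network estimators
miss the minimax rate when the noise has only polynomial moments; see also Ding,
Li and Xue~\cite{DLX}. Procedures built on robust pairwise comparisons perform
better \cite{AC,LM,LL}. In particular, Li and Neykov~\cite{LN} recently found the
minimax rate over star-shaped classes for independent data with a known design
distribution and finite noise variance.

We assume that the large jumps have a moment of order $\alpha\in(1,2]$, and write
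\begin{equation}\label{eq:omega}
\alpha':=\frac{\alpha}{\alpha-1},\qquad
\omega:=\Bigl(\frac{d+2-\alpha'}{d}\Bigr)_+\in[0,1].
\end{equation}
Our oracle inequality (Theorem~\ref{thm:oracle}) needs no exponential moments and
allows an unbounded $\Xi$ and an arbitrary mixing rate. For $\alpha=2$ and
exponential mixing it gives \eqref{eq:old}. It also shows how to remove the last
factor $\log T$, and it improves $\Delta$ to $\Delta^2$ for smooth drifts
(Corollary~\ref{cor:networks}). If the mixing coefficients are $O(t^{-\kappa})$,
the minimax risk for compositional drifts under high-frequency sampling is of
exact order
\begin{equation}\label{eq:new}
T^{-2/(\alpha'+\gamma\omega)}+T^{-\kappa/(\kappa+1)}
\end{equation}
whenever $\alpha'\ne d+2$ (Theorems~\ref{thm:composition} and~\ref{thm:lower}). For
$\alpha=2$ the first term is $\phi_n$. This closes the logarithmic gaps of
\cite{OK,NO} on the classes considered there.

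The proof has three parts. First, we compare pairs of candidates by clipping the
product of their difference with the increment. This device is due to
Catoni~\cite{Cat} and Audibert and Catoni~\cite{AC}, and the min--max selection
follows Birg\'e~\cite{Bir} and Baraud, Birg\'e and Sart~\cite{BBS}. Second, when
$\alpha<2$, we observe that the drift lost by truncating the increments is
Lipschitz in the state with a small constant. We estimate it separately for each
dyadic range of jump sizes, each at its own spatial resolution. This step
produces the exponent $\omega$, which to our knowledge is new. Third, we pass
from the empirical error to the risk one level set at a time, using only
one-sided deviations and blocking as in Yu~\cite{Yu}. That one-sided bounds or
large entropy can make dependence harmless was observed, in other forms, by
Ziemann and Tu~\cite{ZT}, Ziemann et al.~\cite{ZTPM} and Deb and
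Mukherjee~\cite{DM}.

Section~\ref{sec:assumptions} defines the estimator and Section~\ref{sec:main}
states the results. Sections~\ref{sec:oracle}--\ref{sec:lower} contain the proofs.

\paragraph{Notation}
We use $\abs{\cdot}$ for Euclidean and Frobenius norms and $\mathbf e_i$ for the
$i$-th unit vector. Candidate functions are bounded, Borel and zero outside $I$.
The supremum norm on $I$ is $\norm{\cdot}_\infty$, and $\NN(u,\cF)$ is the least
number of $\norm{\cdot}_\infty$-balls of radius $u$ that cover $\cF$. The class
$\Lip(a)$ consists of the functions whose supremum norm and Lipschitz constant on
$I$ are at most $a$. Recall that $\log\NN(u,\Lip(a))\le C_d(a/u)^d$
\cite[Theorem~2.7.1]{VW}. We write $[x]_J:=(-J)\vee(x\wedge J)$, $[x]_\infty:=x$
and $\norm{P-Q}_{\rm TV}:=\sup_A\abs{P(A)-Q(A)}$. Finally,
$\mu_n:=n^{-1}\sum_{k=0}^{n-1}\delta_{X_{k\Delta}}$ and $\mu:=\E\mu_n$, and
$\langle\cdot,\cdot\rangle_n$ and $\norm{\cdot}_n$ refer to $L^2(\mu_n)$.

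\section{Assumptions and definitions}\label{sec:assumptions}

\subsection{Standing assumptions}

Fix $K\ge1$, $\alpha\in(1,2]$ and $r\in[1,2]$.

\begin{assumption}\label{asm:coef}
The coefficients $b,\Sigma,\Xi$ are $K$-Lipschitz on $\R^d$ and bounded by $K$ on
$I$. If $r>1$, then moreover $b^i$ is differentiable and
$\abs{\nabla b^i(x)-\nabla b^i(y)}\le K\abs{x-y}^{r-1}$ on $\R^d$.
\end{assumption}

\begin{assumption}\label{asm:moment}
With $\Phi(z):=\abs z^2\wedge\abs z^\alpha$, we have $\int\Phi\,d\nu\le K$.
\end{assumption}

\begin{assumption}\label{asm:sampling}
$\Delta\le1$ and $T\ge2$.
\end{assumption}

The assumptions of \cite{NO} imply these with $\alpha=2$ and $r=1$. A stable
process of index $\alpha_0\in(1,2)$ satisfies Assumption~\ref{asm:moment} for each
$\alpha<\alpha_0$, with $K$ depending on $\alpha$. Equation \eqref{eq:model} has a
unique strong solution, which is Markov \cite[Chapter~V]{Pro}. Let $(P_t)$ be its
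semigroup. We use the same mixing coefficient as \cite{NO}, namely the
nonincreasing function
\[
\beta_X(t):=\sup_{s\ge0}\E\norm{P_t(X_s,\cdot)-\Law(X_{s+t})}_{\rm TV}.
\]
Dependence will enter only through
\[
\rho(u):=\inf_{t\ge1}\{tu+\beta_X(t)\}.
\]

\subsection{Multilayer neural networks}

Consider the functions
$x\mapsto W_L\sigma_{\mathbf v_L}\cdots W_1\sigma_{\mathbf v_1}W_0x$, where
$W_j\in\R^{p_{j+1}\times p_j}$, $p_0=d$, $p_{L+1}=1$, and
$\sigma_{\mathbf v}(y)=(y-\mathbf v)_+$ coordinatewise. As in \cite{SH,OK,NO},
$\cF(L,\mathbf p,s,F)$ is the set of such functions, multiplied by $\one_I$, that
are bounded by $F$ and have at most $s$ nonzero parameters, all in $[-1,1]$. For
$s\ge2$, by \cite[Lemma~4.13]{OK},
\begin{equation}\label{eq:nn-entropy}
\log\NN(u,\cF(L,\mathbf p,s,F))\le C_d\,s\,(L\log s+\log u^{-1}),
\qquad 0<u\le1/2 .
\end{equation}

\subsection{Estimator and risks}\label{sec:estimator}

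Given a finite class $\cF$, responses $V_0,\dots,V_{n-1}$, a number $\lambda>0$
and a possibly random offset function $\hB$, define for $f,g\in\cF$
\begin{equation}\label{eq:contrast}
\begin{aligned}
S(f,g)&:=\frac{2}{\lambda T}\sum_{k=0}^{n-1}
\bigl[\lambda(g-f)(X_{k\Delta})V_k\bigr]_1
+2\langle g-f,\hB\rangle_n+\norm f_n^2-\norm g_n^2,\\
\Gamma(f)&:=\max_{g\in\cF}S(f,g).
\end{aligned}
\end{equation}
Note that $S(f,g)=-S(g,f)$. Put $U_k:=X^i_{(k+1)\Delta}-X^i_{k\Delta}$. If we took
$V_k=U_k$ and $\hB=0$ and omitted the clipping, $\Gamma(f)$ would be the
least-squares loss of \cite{NO} minus its minimum.

Now fix a finite class $\cF$, a number $H\ge1\vee\log\abs{\cF}$ and
$\eps\in(0,1/4]$. Let $K_1=K_1(d,\alpha,K)$ be the constant of
Lemma~\ref{lem:increments}. The criterion is built in two steps.

\emph{Step 1: bias correction.} If $\alpha=2$, put $J:=\infty$, $J^{2-\alpha}:=1$
and $\hB:=0$. If $\alpha<2$, put
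\[
J:=1\vee\bigl(TH^{-(d+2)/d}\bigr)^{1/\alpha},\qquad
J_j:=2^jJ,\qquad w_j:=(J_j^\alpha/T)^{1/(d+2)} ,
\]
and let $j_{\max}\ge0$ be the largest $j$ with $J_j^\alpha\le T$. For
$0\le j\le j_{\max}$ let $\cF_j$ be a smallest $J_j^{1-\alpha}w_j$-net of
$\Lip(2K_1J_j^{1-\alpha})$. Let $\hB_j$ minimize \eqref{eq:contrast} over $\cF_j$,
with responses $[U_k]_{2J_j}-[U_k]_{J_j}$, offset zero and
$\lambda=(32K_1J_j^{2-\alpha})^{-1}$. Set $\hB:=\sum_j\hB_j$.

\emph{Step 2: the criterion.} Let $\Gamma_n$ be the function $\Gamma$ of
\eqref{eq:contrast} for the class $\cF$, with responses $[U_k]_J$, offset $\hB$ and
$\lambda=\eps/(4K_1J^{2-\alpha})$.

For an $\cF$-valued estimator $\hf$, the optimization error and the risk are
\[
\Psi_n(\hf):=\E\bigl[\Gamma_n(\hf)-\min_{\cF}\Gamma_n\bigr],\qquad
\Risk_n(\hf,f_0):=\E\norm{\hf-f_0}_{L^2(\mu)}^2 .
\]
This $\Risk_n$ equals the generalization risk of \cite{OK,NO}, which is the mean
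squared error along an independent copy of the observed path.

\section{Main results}\label{sec:main}

\subsection{Oracle inequality}

Let $\Lambda:=\log^2T$ if $\alpha'=d+2$, and $\Lambda:=1$ otherwise.

\begin{theorem}\label{thm:oracle}
Suppose that Assumptions~\ref{asm:coef}--\ref{asm:sampling} hold. Let $\cF$ be a
finite class, let $H\ge1\vee\log\abs{\cF}$, and suppose that $\norm f_\infty\le F$
for all $f\in\cF\cup\{f_0\}$. For every $\tau>1$ there are $\eps=\eps(\tau)$ and
$C_\tau=C_\tau(d,\alpha,K)$ such that every $\cF$-valued estimator satisfies
\begin{align*}
\Risk_n(\hf,f_0)\le{}&\tau\Bigl(\Psi_n(\hf)+\min_{f\in\cF}\Risk_n(f,f_0)\Bigr)\\
&+C_\tau\Bigl(\frac HT+\Lambda\Bigl(\frac{H^\omega}{T}\Bigr)^{2/\alpha'}
+M_n(\cF)+\Delta^r\Bigr),
\end{align*}
where
\[
M_n(\cF):=\int_0^Fu\,\rho\Bigl(\frac{\log(2\NN(u,\cF))}{T}\Bigr)\,du .
\]
\end{theorem}

For $\alpha=2$, the second term in the last bracket equals the first. For
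$\alpha<2$, truncation without Step~1 would balance $J^{2-2\alpha}$ against
$J^{2-\alpha}H/T$ and give $(H/T)^{2/\alpha'}$. The correction replaces $H$ by
$H^\omega$. The weight $u$ in $M_n(\cF)$ suppresses the fine scales, where the
entropy is large, and this is what removes the logarithm.

\begin{corollary}\label{cor:networks}
Suppose that Assumptions~\ref{asm:coef}--\ref{asm:sampling} hold, that
$\beta_X(t)\le C_\beta'e^{-C_\beta t}$, and that $F\ge1\vee\norm{f_0}_\infty$ and
$s\ge2$. Let $\cF_{\rm net}\subset\cF(L,\mathbf p,s,F)$ be a $T^{-1}$-net with
$\log\abs{\cF_{\rm net}}\le H:=C_d's(L\log s+\log T)$, which exists by
\eqref{eq:nn-entropy}. Put $A:=\inf_{f\in\cF(L,\mathbf p,s,F)}\norm{f-f_0}_\infty^2$.
For each $\tau>1$ and a suitable $\eps=\eps(\tau)$,
\[
\Risk_n(\hf,f_0)\le\tau\bigl(\Psi_n(\hf)+A\bigr)
+C\Bigl(\frac{H'}{T}+\Lambda\Bigl(\frac{H^\omega}{T}\Bigr)^{2/\alpha'}+\Delta^r\Bigr),
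\]
with $C$ depending only on $(d,\alpha,K,C_\beta,C_\beta',\tau)$, in both of the
following cases.
\begin{enumerate}[label=(\alph*)]
\item $\cF=\cF_{\rm net}$ and $H'=F^2H\log T$.
\item $A\le1/\log T$, the class $\cF$ consists of the members of $\cF_{\rm net}$
within $\norm\cdot_\infty$-distance $2(\log T)^{-1/2}$ of $\Lip(K)$, and
$H'=H+F^2(\log T)^{1+d/2}$.
\end{enumerate}
\end{corollary}

For $\alpha=2$, case (a) is the bound of \cite[Theorem~3.1]{NO} for the new
criterion, with a second moment in place of exponential tails. Case (b) saves a
factor $\log T$ once $H\ge(\log T)^{1+d/2}$. The complexity term then has the same
form as for independent Gaussian regression \cite[Theorem~2]{SH}.

\subsection{Compositional function class}

For a cube $D$, let $\mathcal C_t^\beta(D,K)$ be the set of functions on $D$ that
depend on at most $t$ coordinates and have $\beta$-H\"older norm at most $K$. The
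norm is the sum of the supremum norms of the derivatives of order at most
$\lceil\beta\rceil-1$ and of the $(\beta-\lceil\beta\rceil+1)$-H\"older seminorms of
those of top order. Following \cite{SH,NO}, let
$\cG=\cG(q,\mathbf d,\mathbf t,\bm\beta,K)$ consist of the functions
$g_q\circ\dots\circ g_0$ on $I$, extended by zero. Here $g_j:D_j\to D_{j+1}$ has
components in $\mathcal C_{t_j}^{\beta_j}(D_j,K)$, the sets
$D_j=[\ell_j,u_j]^{d_j}\subset[-K,K]^{d_j}$ are cubes, $t_j\le d_j$, $D_0=I$ and
$d_{q+1}=1$. Put
\begin{gather*}
\beta_j^*:=\beta_j\prod_{l>j}(\beta_l\wedge1),\qquad
\gamma:=\max_{0\le j\le q}\frac{t_j}{\beta_j^*},\\
\phi_n:=T^{-2/(2+\gamma)},\qquad
\psi_n:=\phi_n\vee T^{-2/(\alpha'+\gamma\omega)} .
\end{gather*}
We have $\psi_n=\phi_n$ if $\alpha=2$, and $\psi_n=T^{-2/(\alpha'+\gamma\omega)}$ if
$\gamma\le d$.

We take the architectures of \cite[Theorem~3.2]{NO}. With
$c_L:=\sum_{j=0}^q\frac{\beta_j+t_j}{t_j}\log_2(4t_j\vee4\beta_j)$ and fixed
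$c_1,\dots,c_4>0$, they satisfy
\begin{equation}\label{eq:architecture}
\begin{gathered}
F\ge K,\qquad 11q+8+c_L\log_2(T\phi_n)\le L\le c_1T\phi_n,\\
\min_{1\le j\le L}p_j\ge c_2T\phi_n,\qquad
c_3T\phi_n\log T\le s\le c_4T\phi_n\log T .
\end{gathered}
\end{equation}
For $\kappa>0$, let $\cP$ be the set of models $(b,\Sigma,\Xi,\nu,\Law(\eta))$ that
satisfy Assumptions~\ref{asm:coef} and~\ref{asm:moment}, $f_0\in\cG$, and
$\beta_X(t)\le Kt^{-\kappa}$ for $t\ge1$.

\begin{theorem}\label{thm:composition}
Suppose that Assumption~\ref{asm:sampling} and \eqref{eq:architecture} hold. There
are a finite class $\cF\subset\cF(L,\mathbf p,s,F)$ and choices of $H$ and $\eps$
such that, for every model in $\cP$ and every $\cF$-valued estimator,
\[
\Risk_n(\hf,f_0)\le2\Psi_n(\hf)
+C\bigl(\Lambda\psi_n+T^{-\kappa/(\kappa+1)}+\Delta^r\bigr).
\]
The constant $C$ depends only on
$(\alpha,\kappa,K,F,q,\mathbf d,\mathbf t,\bm\beta,c_1,\dots,c_4)$.
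\end{theorem}

Thus, for $\alpha=2$ and $\kappa\ge2/\gamma$, a minimizer of $\Gamma_n$ has risk
$O(\phi_n)$ provided that $n\Delta^{1+r}$ is bounded. Exponential mixing is a
special case. So the minimax rate is exactly $\phi_n$ on the Gaussian
compound-Poisson submodel of \cite[Lemma~3.3 and Theorem~3.5]{NO}, and on the
diffusion class of \cite[Lemma~3.1 and Theorem~3.3]{OK}, under the hypotheses of
their lower bounds and $n\Delta^2\to0$.

\subsection{Minimax optimality}

Let $j^*$ attain the maximum in the definition of $\gamma$, and write
$t^*:=t_{j^*}$ and $\beta^{**}:=\beta^*_{j^*}$. We impose the conditions of
\cite[Theorem~3.5]{NO} on $\cG$. They imply $\gamma\le d$.

\begin{theorem}\label{thm:lower}
Let $r=1$ and $m\ge d+3$. Suppose that $\beta^{**}\ge1$ and that
$t_j\le\min\{d_0,\dots,d_{j-1}\}$ for $1\le j\le q$. There are $K_0,T_0,c_*>0$,
depending only on $(\alpha,\kappa,q,\mathbf d,\mathbf t,\bm\beta)$, such that for
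$K\ge K_0$, $T\ge T_0$ and $\Delta\le1$,
\[
\inf_{\hf}\sup_{\cP}\Risk_n(\hf,f_0)\ge c_*\bigl(\psi_n+T^{-\kappa/(\kappa+1)}\bigr).
\]
The infimum may include estimators that use the whole path $(X_t)_{t\le T}$.
\end{theorem}

Together with Theorem~\ref{thm:composition}, this proves \eqref{eq:new} whenever
$\alpha'\ne d+2$ and $\Delta$ is at most of the order \eqref{eq:new}. In
particular, for $\alpha=2$ the threshold $\kappa\ge2/\gamma$ is sharp. For
$\alpha<(d+2)/(d+1)$ the first term is $T^{-2(\alpha-1)/\alpha}$, whatever the
smoothness.

\begin{remark}\label{rem:limits}
Several points remain open. At $\alpha=(d+2)/(d+1)$ the two bounds differ by
$\log^2T$, and we do not claim that the term $\Delta^r$ is optimal. The least
favourable models in Theorem~\ref{thm:lower} have $\Sigma=0$ and unbounded $\Xi$,
and use up to $d+3$ noise coordinates. For $\alpha<2$ or slow mixing, faster rates
may therefore hold on smaller classes, such as uniformly elliptic ones. Finally,
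the tuning uses $\alpha$ and $K$, the class $\cF$ in Theorem~\ref{thm:composition}
depends on $\cG$, and we do not address the cost of minimizing $\Gamma_n$.
\end{remark}

\section{Proof of Theorem~\ref{thm:oracle}}\label{sec:oracle}

In this section $C$ depends only on $(d,\alpha,K)$ unless stated otherwise.

\subsection{Clipped increments}

Let $X^x$ solve \eqref{eq:model} from $x$, with the same noise for all $x$. Put
$Z_t^x:=X_t^x-x$, and let $U^x$ be the $i$-th component of $Z^x_\Delta$. For
$x\in I$ define
\[
f_\Delta(x):=\Delta^{-1}\E U^x,\qquad
B_J(x):=\Delta^{-1}\E\bigl(U^x-[U^x]_J\bigr).
\]
Both functions are set to zero outside $I$, and $B_\infty=0$.

\begin{lemma}\label{lem:increments}
There is $K_1=K_1(d,\alpha,K)$ such that the following hold for all $J\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $\E\bigl([U^x]_J\bigr)^2\le K_1\Delta J^{2-\alpha}$ for $x\in I$. If
$\alpha=2$, this includes $J=\infty$.
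\item $B_J\in\Lip(K_1J^{1-\alpha})$.
\item $\norm{f_\Delta-f_0}_\infty^2\le K_1\Delta^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\ne y$ be in $I$, and let $Z$ be either $Z^x$ or $(Z^x-Z^y)/\abs{x-y}$. In both
cases $Z_0=0$, and the drift, diffusion and jump coefficients of $Z$ are bounded
by $K(1+\abs{Z_{t-}})$. We claim that
\begin{equation}\label{eq:Phi}
\E\Phi(Z_t)\le Ct,\qquad 0\le t\le1 .
\end{equation}
Put $\langle u\rangle:=(1+\abs u^2)^{1/2}$ and $G(u):=\langle u\rangle^\alpha$. Then
$\abs{\nabla G}\le C\langle u\rangle^{\alpha-1}$,
$\abs{\nabla^2G}\le C\langle u\rangle^{\alpha-2}$ and $\Phi\le C(G-1)$. If
$\abs v\le2K\langle u\rangle\abs z$, then
\[
\abs{G(u+v)-G(u)-\langle\nabla G(u),v\rangle}\le CG(u)\Phi(z).
\]
For $\abs z\le1/(4K)$ this follows from Taylor's formula, because
$\langle\cdot\rangle\ge\langle u\rangle/2$ on the segment from $u$ to $u+v$. For
larger $\abs z$, each of the three terms is at most $CG(u)\abs z^\alpha$, and
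$\abs z^\alpha\le C\Phi(z)$. By It\^o's formula and Assumption~\ref{asm:moment},
$e^{-Ct}G(Z_t)$ is therefore a nonnegative local supermartingale. Hence
$\E G(Z_{t\wedge\varsigma})\le e^{Ct}$ for every stopping time $\varsigma$, which
gives \eqref{eq:Phi}. Since $\alpha>1$, the stopped variables are also uniformly
integrable, so localization yields
\begin{equation}\label{eq:mean}
\E Z^x_t=\int_0^t\E\,b(X_s^x)\,ds .
\end{equation}

Claim (i) follows from \eqref{eq:Phi} and $([u]_J)^2\le J^{2-\alpha}\Phi(u)$.

For (ii), let $\chi(u):=u-[u]_J$. The bound
$\abs{\chi(u)}\le\abs u\one_{\{\abs u>J\}}\le J^{1-\alpha}\Phi(u)$ controls
$\norm{B_J}_\infty$. The function $\chi$ is $1$-Lipschitz and vanishes on $[-J,J]$.
With $Q:=\abs{U^x-U^y}/\abs{x-y}$ and $E:=\{\abs{U^x}\vee\abs{U^y}>J\}$, we get
\begin{align*}
\frac{\abs{\chi(U^x)-\chi(U^y)}}{\abs{x-y}}
&\le Q\one_E\le J\one_E+Q\one_{\{Q>J\}}\\
&\le J^{1-\alpha}\bigl(\Phi(U^x)+\Phi(U^y)+\Phi(Q)\bigr).
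\end{align*}
Taking expectations and using \eqref{eq:Phi} proves (ii).

For (iii), by \eqref{eq:mean} it suffices to show that
$\abs{\E b^i(x+Z_s^x)-b^i(x)}\le Cs^{r/2}$ for $s\le1$. Splitting at
$\abs{Z^x_s}=1$ and applying Jensen's inequality gives
\[
\E\bigl(\abs{Z_s^x}^r\wedge\abs{Z_s^x}\bigr)
\le\bigl(\E\Phi(Z_s^x)\bigr)^{r/2}+\E\Phi(Z_s^x)\le Cs^{r/2}.
\]
This settles $r=1$. For $r>1$, combine it with
$\abs{b^i(x+z)-b^i(x)-\langle\nabla b^i(x),z\rangle}\le2K(\abs z^r\wedge\abs z)$ and
with $\abs{\E Z_s^x}\le Cs$, which follows from \eqref{eq:mean}.
\end{proof}

\subsection{The min--max criterion}

\begin{lemma}\label{lem:contrast}
Let $V_k=\varphi(U_k)$, where $\varphi$ is Borel and $\E\varphi(U^x)^2\le v\Delta$ for
$x\in I$. Put $f_\varphi(x):=\Delta^{-1}\E\varphi(U^x)\one_I(x)$. Define $\Gamma$ by
\eqref{eq:contrast} with a finite class $\cF$, any bounded random offset $\hB$ and
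$\lambda=\eps/(4v)$, where $0<\eps\le1/4$. Let
$D(f):=\norm{f-f_\varphi-\hB}_n^2$. Then every $\cF$-valued estimator satisfies
\[
(1-\eps)\E D(\hf)\le\E\bigl[\Gamma(\hf)-\min_{\cF}\Gamma\bigr]
+(1+3\eps)\min_{f\in\cF}\E D(f)+\frac{32v\log\abs{\cF}}{\eps T}.
\]
\end{lemma}

\begin{proof}
For all real $x$ we have $e^{[x]_1}\le1+x+x^2$. Fix $f,g\in\cF$ and put $h:=g-f$. By
the Markov property, the conditional expectation of
$\exp[\lambda h(X_{k\Delta})V_k]_1$ given the path up to time $k\Delta$ is at most
$\exp\{\lambda\Delta(hf_\varphi)(X_{k\Delta})+\lambda^2v\Delta h(X_{k\Delta})^2\}$.
Thus $\E e^{\xi_{f,g}}\le1$, where
\[
\xi_{f,g}:=\sum_{k=0}^{n-1}[\lambda h(X_{k\Delta})V_k]_1
-\lambda T\langle h,f_\varphi\rangle_n-\lambda^2vT\norm h_n^2 .
\]
Let $\xi:=2(\lambda T)^{-1}\max_{f,g}\xi_{f,g}\ge0$. Jensen's inequality gives
$\E\xi\le16v\log\abs{\cF}/(\eps T)$. Since $2\lambda v=\eps/2$ and
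$\norm h_n^2\le2D(f)+2D(g)$, we have pathwise, for all $f,g\in\cF$,
\[
S(f,g)\le D(f)-D(g)+\tfrac\eps2\norm h_n^2+\xi\le(1+\eps)D(f)-(1-\eps)D(g)+\xi .
\]
Let $f^*$ minimize $D$ over $\cF$. Then $\Gamma(f^*)\le2\eps D(f^*)+\xi$. By
antisymmetry,
\[
\Gamma(\hf)\ge-S(f^*,\hf)\ge(1-\eps)D(\hf)-(1+\eps)D(f^*)-\xi .
\]
Subtracting, we obtain
$(1-\eps)D(\hf)\le\Gamma(\hf)-\min\Gamma+(1+3\eps)D(f^*)+2\xi$. Now take
expectations.
\end{proof}

\begin{lemma}\label{lem:pilot}
The quantities of Section~\ref{sec:estimator} satisfy
\[
\E\norm{\hB-B_J}_n^2+\frac{J^{2-\alpha}H}{T}
\le C\Bigl(\frac HT+\Lambda\Bigl(\frac{H^\omega}T\Bigr)^{2/\alpha'}\Bigr).
\]
\end{lemma}

\begin{proof}
The case $\alpha=2$ is trivial, so let $\alpha<2$. Apply Lemma~\ref{lem:contrast}
to $\varphi(u)=[u]_{2J_j}-[u]_{J_j}$, with $\eps=1/4$ and offset zero. By
Lemma~\ref{lem:increments} we may take $v=2K_1J_j^{2-\alpha}$, and
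$f_\varphi=B_{J_j}-B_{2J_j}$ lies in $\Lip(2K_1J_j^{1-\alpha})$. Moreover
$\log\abs{\cF_j}\le Cw_j^{-d}$ and $J_j^\alpha w_j^{-d}/T=w_j^2$. Hence
\[
\E\norm{\hB_j-(B_{J_j}-B_{2J_j})}_n^2
\le C\Bigl(J_j^{2-2\alpha}w_j^2+\frac{J_j^{2-\alpha}w_j^{-d}}T\Bigr)\le Ce_j^2,
\]
where
\[
e_j:=J_j^{1-\alpha}w_j
=T^{-1/\alpha'}\Bigl(\frac{J_j^\alpha}{T}\Bigr)^{\frac1{d+2}-\frac1{\alpha'}} .
\]
The sum of the functions $B_{J_j}-B_{2J_j}$ telescopes to $B_J-B_{2J_{j_{\max}}}$.
The last function is bounded by $K_1T^{-1/\alpha'}$, because
$(2J_{j_{\max}})^\alpha>T$. The sequence $(e_j)$ is geometric. Its sum over
$j\le j_{\max}$ is at most $Ce_0$ if $\alpha'<d+2$, at most $CT^{-1/\alpha'}$ if
$\alpha'>d+2$, and at most $CT^{-1/\alpha'}\log T$ if $\alpha'=d+2$. By Minkowski's
inequality,
\[
\E\norm{\hB-B_J}_n^2\le C\bigl(e_0^2+\Lambda T^{-2/\alpha'}\bigr).
\]
If $H^{(d+2)/d}\le T$, then $J^\alpha/T=H^{-(d+2)/d}$ and $w_0=H^{-1/d}$, so
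\[
\frac{J^{2-\alpha}H}T=e_0^2=\Bigl(\frac{H^{(d+2-\alpha')/d}}{T}\Bigr)^{2/\alpha'}
\le\Bigl(\frac{H^\omega}T\Bigr)^{2/\alpha'}.
\]
Otherwise $J=1$ and $e_0^2=T^{-2/(d+2)}\le H/T$. The claim follows in both cases.
\end{proof}

\subsection{From the empirical error to the risk}

\begin{lemma}\label{lem:sets}
If $\mathcal A$ is a family of at most $N$ Borel sets and $0<\eps\le1$, then
\[
\E\max_{A\in\mathcal A}\bigl(\mu(A)-(1+\eps)\mu_n(A)\bigr)_+
\le\frac4\eps\,\rho\Bigl(\frac{\log(2N)}T\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $t\ge1$ and put $k_0:=\lceil t/\Delta\rceil$, so that $t\le k_0\Delta\le2t$.
Define $\pi_k:=P_{k_0\Delta}(X_{(k-k_0)\Delta},\cdot)$ for $k\ge k_0$, and
$\pi_k:=\Law(X_{k\Delta})$ for $k<k_0$. Then
$\E\norm{\pi_k-\Law(X_{k\Delta})}_{\rm TV}\le\beta_X(t)$.

Split $\{0,\dots,n-1\}$ into residue classes modulo $k_0$. Within a class $R$, the
measure $\pi_k$ is the conditional law of $X_{k\Delta}$ given the earlier
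observations of that class. The corresponding conditional mean of
$e^{-\eps\one_A(X_{k\Delta})}$ is
\[
1-(1-e^{-\eps})\pi_k(A)\le\exp\Bigl(-\frac{\eps}{1+\eps}\pi_k(A)\Bigr).
\]
Hence $Y_{R,A}:=\sum_{k\in R}\{\pi_k(A)-(1+\eps)\one_A(X_{k\Delta})\}$ satisfies
$\E\exp(\frac\eps{1+\eps}Y_{R,A})\le1$. Jensen's inequality gives
$\E\max_A(Y_{R,A})_+\le2\eps^{-1}\log(2N)$. Summing over the classes, we bound the
expectation in the lemma by
\[
\frac{2k_0\log(2N)}{\eps n}+\beta_X(t)
\le\frac4\eps\Bigl(\frac{t\log(2N)}T+\beta_X(t)\Bigr).
\]
Take the infimum over $t\ge1$.
\end{proof}

\begin{lemma}\label{lem:levels}
For $0<\eps\le1/4$ and every $\cF$-valued estimator,
\[
\Risk_n(\hf,f_0)\le\frac{1+\eps}{(1-2\eps)^2}\,\E\norm{\hf-f_0}_n^2
+\frac8{\eps^3}M_n(\cF).
\]
\end{lemma}

\begin{proof}
Put $h:=\hf-f_0$ and fix $a>0$. Take a smallest $\eps a$-net of $\cF$, and let $g$
be a member of it with $\norm{\hf-g}_\infty\le\eps a$. Then
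\[
\{\abs h>a\}\subset\{\abs{g-f_0}>(1-\eps)a\}\subset\{\abs h>(1-2\eps)a\}.
\]
The middle set belongs to a deterministic family of at most $\NN(\eps a,\cF)$ sets.
By Lemma~\ref{lem:sets},
\[
\E\mu(\abs h>a)\le(1+\eps)\E\mu_n\bigl(\abs h>(1-2\eps)a\bigr)
+\frac4\eps\rho\Bigl(\frac{\log(2\NN(\eps a,\cF))}T\Bigr).
\]
Multiply by $2a$, integrate over $0<a<2F$, and substitute $u=\eps a$ in the last
term.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:oracle} and Corollary~\ref{cor:networks}}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Apply Lemma~\ref{lem:contrast} with $\varphi(u)=[u]_J$ and $v=K_1J^{2-\alpha}$. Here
$f_\varphi=f_\Delta-B_J$, so $D(f)=\norm{f-f_0-R_n}_n^2$ with
$R_n:=(f_\Delta-f_0)+(\hB-B_J)$. By Lemmas~\ref{lem:increments}(iii)
and~\ref{lem:pilot},
\[
\E\norm{R_n}_n^2+\frac{vH}T\le C\mathcal E,\qquad
\mathcal E:=\frac HT+\Lambda\Bigl(\frac{H^\omega}T\Bigr)^{2/\alpha'}+\Delta^r .
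\]
Use $(x+y)^2\le(1+\eps)x^2+(1+\eps^{-1})y^2$ on both sides of
Lemma~\ref{lem:contrast}, and note that $\E\norm{f-f_0}_n^2=\Risk_n(f,f_0)$ for
deterministic $f$. This gives
\[
\E\norm{\hf-f_0}_n^2\le\frac{(1+\eps)^2(1+3\eps)}{1-\eps}
\Bigl(\Psi_n(\hf)+\min_{f\in\cF}\Risk_n(f,f_0)\Bigr)+\frac C\eps\mathcal E .
\]
Now apply Lemma~\ref{lem:levels}, with $\eps$ so small that
$(1+\eps)^3(1+3\eps)\le\tau(1-\eps)(1-2\eps)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:networks}]
Here $C$ may also depend on $C_\beta$, $C_\beta'$ and $\tau$. Some
$f\in\cF_{\rm net}$ satisfies $\norm{f-f_0}_\infty\le\sqrt A+1/T$. In case (b) this
$f$ lies in $\cF$, since $f_0\in\Lip(K)$ and $1/T\le(\log T)^{-1/2}$. Thus
$\min_{\cF}\Risk_n(f,f_0)\le\sqrt\tau A+C/T$ in both cases. We apply
Theorem~\ref{thm:oracle} with $\sqrt\tau$ in place of $\tau$, and it remains to
bound $M_n(\cF)$.

The choice $t=1\vee(C_\beta^{-1}\log T)$ shows that $\rho(u)\le Cu\log T$ for
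$u\ge(\log2)/T$. Hence
\[
M_n(\cF)\le\frac{C\log T}T\int_0^Fu\log(2\NN(u,\cF))\,du .
\]
The bound $\NN(u,\cF)\le e^H$ proves (a). For (b), let $a_0:=2(\log T)^{-1/2}$ and
use this bound only for $u\le2a_0$. For $u>2a_0$ we have
$\NN(u,\cF)\le\NN(a_0,\Lip(K))\le\exp\{C(\log T)^{d/2}\}$. The integral is then at
most $C\{H/\log T+F^2(\log T)^{d/2}\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:composition}}

In this section constants depend on the parameters listed in the theorem. We use
the following approximation result, which goes back to \cite{SH}; see
\cite[Appendix~A.2]{OK} and \cite[Lemma~5.1]{NO}.

\begin{lemma}\label{lem:approx}
Under \eqref{eq:architecture}, for each $g\in\cG$ there is
$f\in\cF(L,\mathbf p,s,F)$ with $\norm{f-g}_\infty^2\le C\phi_n$.
\end{lemma}

The next bound is a standard consequence of the entropy of H\"older balls.

\begin{lemma}\label{lem:entropy}
We have $\log(2\NN(u,\cG))\le Cu^{-\gamma}$ for $0<u\le F$.
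\end{lemma}

\begin{proof}
It suffices to treat $u\le1$. By Whitney's theorem \cite[Chapter~VI]{Ste}, each
component of $g_j$ extends to $[-K,K]^{d_j}$ as a function of the same $t_j$
coordinates, with $\beta_j$-H\"older norm at most $C$. Put
$\delta_j:=u^{\beta_j/\beta_j^*}$. By \cite[Theorem~2.7.1]{VW}, these extensions have
a $\delta_j$-net of log-cardinality at most
$C\delta_j^{-t_j/\beta_j}\le Cu^{-\gamma}$. Replace each component by its
approximation, clipped to $[-K,K]$. The error $E_j$ after layer $j$ satisfies
$E_0\le\delta_0$ and $E_j\le CE_{j-1}^{\beta_j\wedge1}+\delta_j$. Since
$\delta_{j-1}^{\beta_j\wedge1}=\delta_j$, induction gives $E_q\le C\delta_q=Cu$.
Rescaling $u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composition}]
Put $\delta:=\psi_n^{1/2}\le1$. Choose a $\delta$-net of $\cG$, consisting of members
of $\cG$, whose log-cardinality is at most $H:=C\delta^{-\gamma}$ with $C\ge1$.
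Replace each member by a network from Lemma~\ref{lem:approx}, and call the
resulting class $\cF$. Every member of $\cG$ is within $C\delta$ of $\cF$, and every
member of $\cF$ is within $C\delta$ of $\cG$. Therefore
$\min_{\cF}\Risk_n(f,f_0)\le C\delta^2$ and, by Lemma~\ref{lem:entropy},
\[
\log(2\NN(u,\cF))\le C(u\vee\delta)^{-\gamma},\qquad 0<u\le F .
\]
The definition of $\psi_n$ gives $\delta^{-\gamma}/T\le\delta^2$ and
$\delta^{-\gamma\omega}/T\le\delta^{\alpha'}$. Hence
$H/T+(H^\omega/T)^{2/\alpha'}\le C\delta^2$.

Let $\theta:=\kappa/(\kappa+1)$. The choice $t=1\vee u^{-1/(\kappa+1)}$ shows that
$\rho(u)\le Cu^\theta$ for bounded $u$. Consequently,
\[
M_n(\cF)\le C\delta^2+CT^{-\theta}\int_\delta^Fu^{1-\gamma\theta}\,du .
\]
If $\gamma\theta<2$, the last term is at most $CT^{-\theta}$. If $\gamma\theta>2$, it
is at most $C\delta^2(\delta^{-\gamma}/T)^\theta\le C\delta^2$. If $\gamma\theta=2$, it
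is at most $CT^{-2/\gamma}\log T\le C\phi_n$. Theorem~\ref{thm:oracle} with $\tau=2$
finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We prove the two lower bounds separately. In both constructions $\Sigma=0$, $\nu$ is
finite, and
\begin{equation}\label{eq:balance}
b(x)=\int\Xi(x)z\,\nu(dz)
\end{equation}
at every state $x$ that the process visits. The solution is then constant between
the atoms of the Poisson measure. Unused coordinates of $z$ are set to zero. Let
$\vartheta(x):=(1-\dist(x,I))_+$. All constants are independent of $T$ and $\Delta$.

\subsection{The term \texorpdfstring{$\psi_n$}{psi}}

\emph{Parameters.} Put $\delta:=\psi_n^{1/2}=T^{-1/(\alpha'+\gamma\omega)}$. Let
$N:=\lfloor\delta^{-1/\beta^{**}}\rfloor$ if $\omega>0$, and $N:=1$ if $\omega=0$. Set
\[
h:=N^{-1},\qquad H:=N^{t^*},\qquad w:=H^{-1/d},\qquad J:=(Tw^2/H)^{1/\alpha}.
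\]
Then $J^{1-\alpha}w=(H^\omega/T)^{1/\alpha'}$ and
$\delta=(\delta^{-\gamma\omega}/T)^{1/\alpha'}$. If $\omega>0$, we also have
$2^{-t^*}\delta^{-\gamma}\le H\le\delta^{-\gamma}$. In both cases it follows that
\begin{equation}\label{eq:parameters}
2^{-t^*}\delta\le J^{1-\alpha}w\le\delta\le h^{\beta^{**}},\qquad J\ge1 .
\end{equation}
For the last inequality when $\omega>0$, note that $\gamma\le d$ gives
$\gamma(d+2)/d\le\alpha'+\gamma\omega$, so that $H^{(d+2)/d}\le T$.

\emph{Bumps.} We use the packing of \cite[Theorem~3]{SH}, in the form given in
\cite[Appendix~B]{NO}. Let $y_1,\dots,y_H$ be the centres of the cubes of side $h$
that tile $[0,1]^{t^*}$. Let $\mathsf K(v):=\exp\{1-(1-4v^2)^{-1}\}\one_{\{\abs v<1/2\}}$.
Every positive power of $\mathsf K$ is smooth. For $\sigma\in\{0,1\}^H$ define
\[
\varphi_\sigma(y):=h^{\beta_{j^*}}\sum_{u=1}^H\sigma_u\prod_{l=1}^{t^*}
\mathsf K\Bigl(\frac{y_l-y_{u,l}}h\Bigr),\qquad
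G_\sigma(x):=\varphi_\sigma(x_1,\dots,x_{t^*})^{\beta^{**}/\beta_{j^*}} .
\]
The $\beta_{j^*}$-H\"older norm of $\varphi_\sigma$ is bounded. Let the layers
$j<j^*$ copy the first $t^*$ coordinates, let layer $j^*$ apply $\varphi_\sigma$, and
let the layers $j>j^*$ apply $x_1\mapsto x_1^{\beta_j\wedge1}$. The dimension
condition makes this possible. After an affine change of the last layer, we see
that $(k_0+k_1G_\sigma)\one_I\in\cG$ for all $k_0,k_1\in[0,3]$ when $K$ is large. The
bumps have disjoint interiors, so $G_\sigma$ has Lipschitz constant at most
$Ch^{\beta^{**}-1}\le C$ on $\R^d$.

\emph{Design points.} There are $x_1,\dots,x_H\in I$, at mutual distance at least
$w/4$, such that the first $t^*$ coordinates of $x_u$ are $y_u$. (From here on,
$x_u$ denotes these points.) This is clear if $w/4\le h$. Otherwise $t^*<d$, and we
choose the remaining coordinates successively. At most $(3w/(4h))^{t^*}$ centres lie
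within $w/4$ of $y_u$. Each excludes a subset of $[0,1]^{d-t^*}$ of volume at most
$(w/2)^{d-t^*}$. The total excluded volume is less than $w^d/h^{t^*}=1$, so a choice
exists. Note that $G_\sigma(x_u)=h^{\beta^{**}}\sigma_u$.

\emph{The models.} Let $c\in(0,1]$ be a constant to be chosen, and put $a:=cw$. The
function $a_\sigma(x):=\max_u\sigma_u(a-4c\abs{x-x_u})_+$ is $4$-Lipschitz, and
$a_\sigma(x_u)=a\sigma_u$. Let $\zeta$ have density $2\sin^2(\pi v)$ on $[2,3]$. Write
$z=(z_0,z',z_1,z_2)\in\R\times\R^d\times\R\times\R$, and let $\nu$ be the sum of three
measures:
\begin{enumerate}[label=(\arabic*)]
\item mass $1/H$ at each point $(1,x_u,0,0)$;
\item mass $1/2$ at each of the points $(0,0,\pm2,0)$;
\item $J^{-\alpha}$ times the law of $(0,0,0,J\zeta)$.
\end{enumerate}
Then $\int\Phi\,d\nu\le d+14$. Put $\bar x:=H^{-1}\sum_ux_u$,
$k_0:=J^{1-\alpha}\E\zeta$ and $k_1:=k_0a/h^{\beta^{**}}$. By \eqref{eq:parameters},
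$k_0,k_1\in[0,3]$. Define
\begin{align*}
\Xi_\sigma(x)z&:=(1-\vartheta(x))(z'-z_0x)
+\vartheta(x)\bigl(z_1+(1+a_\sigma(x))z_2\bigr)\mathbf e_i,\\
b_\sigma(x)&:=(1-\vartheta(x))(\bar x-x)
+\vartheta(x)\bigl(k_0+k_1G_\sigma(x)\bigr)\mathbf e_i ,
\end{align*}
and let $\eta$ be uniform on the design points. Since $\vartheta$ has compact support,
Assumption~\ref{asm:coef} holds for large $K$. The target
$f_\sigma:=b_\sigma^i\one_I$ lies in $\cG$, and $f_\sigma(x_u)=k_0+k_0a\sigma_u$.

Identity \eqref{eq:balance} holds at the design points and on $O:=\{\vartheta=0\}$.
The process therefore moves as follows. At $x_u$ it ignores atoms of type (1). An
atom of type (2) or (3) moves it into $O$, by $\pm2\mathbf e_i$ or by
$J(1+a\sigma_u)\zeta\mathbf e_i$. In $O$ it ignores atoms of types (2) and (3), and an
atom of type (1) sends it to a uniformly chosen design point.

With probability at least $e^{-3}/2$, a unit time interval contains exactly two
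atoms, one of type (2) followed by one of type (1). On this event the state at the
end of the interval does not depend on the state at the start. Hence
$\beta_X(t)\le(1-e^{-3}/2)^{\lfloor t\rfloor}$, and all the models belong to $\cP$ for
large $K$. The indicator $\one_I(X_t)$ is a two-state chain that starts at $1$,
leaves $I$ at rate $1+J^{-\alpha}\le2$ and returns at rate $1$. Given $X_t\in I$, the
state is uniform on the design points. Thus
\begin{equation}\label{eq:occupation}
\frac1{3H}\le\bbP(X_t=x_u)\le\frac1H\qquad\text{for all }t,u,\sigma .
\end{equation}

\emph{Assouad's argument.} We follow \cite[Section~2.7]{Tsy}. Let $\mathcal S$ record
$\eta$, the times and types of all atoms, and the marks of the atoms of types (1)
and (2). It determines the visits of $X$ to each design point, in the same way for
all $\sigma$. Let $N_u$ count the atoms of type (3) that occur in $[0,T]$ while $X$ is
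at $x_u$. By \eqref{eq:occupation}, $\E N_u\le J^{-\alpha}T/H=w^{-2}$.

Given $\mathcal S$, the path is a fixed function of independent variables, of which
$N_u$ are distributed as $(1+a\sigma_u)\zeta$ for each $u$. The square root of the
density of $\zeta$ is Lipschitz with compact support. So the Hellinger distance
between the laws of $\zeta$ and $(1+a)\zeta$ is at most $C_0a$, for a numerical
constant $C_0$. Let $\bbP_\sigma$ be the law of the path. If $\sigma$ and $\sigma'$
differ only at $u$, subadditivity of the squared Hellinger distance gives
\[
\norm{\bbP_\sigma-\bbP_{\sigma'}}_{\rm TV}\le C_0a\,\E\sqrt{N_u}\le C_0c\le\tfrac12 ,
\]
where we choose $c:=1\wedge(2C_0)^{-1}$. For any estimator it follows that
\[
\E_\sigma(\hf-f_\sigma)^2(x_u)+\E_{\sigma'}(\hf-f_{\sigma'})^2(x_u)\ge\tfrac14(k_0a)^2 .
\]
Average over $\sigma$, sum over $u$, and use \eqref{eq:occupation} and
\eqref{eq:parameters}. This yields
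\[
\max_\sigma\Risk_n(\hf,f_\sigma)\ge\frac{(k_0a)^2}{24}
\ge\frac{c^2\,4^{-t^*}}{6}\,\psi_n .
\]

\subsection{The term \texorpdfstring{$T^{-\kappa/(\kappa+1)}$}{due to mixing}}

Put $\ell:=T^{1/(\kappa+1)}$, and let $T$ be so large that $\ell+1\le T/2$. Consider
the three states $0$, $o:=6\mathbf e_i$ and $y:=\pm3\mathbf e_i$. The sign distinguishes
two models. Let $\vartheta_v(x):=(1-\abs{x-v})_+$. Let $\nu$ put masses $1/T$, $1$, $1$
and $1/\ell$ at the four unit vectors of $\R^4$, and set $\eta:=o$ and
\[
\Xi(x)z:=-\vartheta_o(x)z_1\,o+\vartheta(x)z_2\,y-\vartheta_y(x)z_3\,y+z_4(o-x).
\]
Define $b$ at the three states by \eqref{eq:balance}, and elsewhere by
\[
b(x):=\vartheta(x)b(0)+\vartheta_y(x)b(y)+\vartheta_o(x)b(o).
\]
The coefficients are uniformly Lipschitz, and $f_0$ equals the constant
$\pm3+6/\ell$ on $I$. The process jumps from $o$ to $0$ at rate $1/T$, switches between
$0$ and $y$ at rate $1$, and is reset to $o$ at rate $1/\ell$. Therefore
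\[
\bbP(X_t\ne o)=\frac{\ell}{T+\ell}\bigl(1-e^{-(1/T+1/\ell)t}\bigr)\le\ell^{-\kappa},
\qquad \bbP(X_t=0)\ge\tfrac12\bbP(X_t\ne o).
\]
The resets give
$\norm{P_t(x,\cdot)-P_t(o,\cdot)}_{\rm TV}\le e^{-t/\ell}\one_{\{x\ne o\}}$ on the three
states. Hence $\beta_X(t)\le2\ell^{-\kappa}e^{-t/\ell}\le2\kappa^\kappa t^{-\kappa}$, and
both models belong to $\cP$ for large $K$.

At least half of the times $k\Delta$, $0\le k<n$, are at least $\ell$. It follows that
$\mu(\{0\})\ge\ell/(16T)$ in both models. With probability $e^{-1}$ there is no atom
of the first kind in $[0,T]$. On this event the path is constant at $o$ in both
models, so $\hf(0)$ takes the same value in both. That value differs from $f_0(0)$ by
at least $3$ in one of them. In that model,
\[
\Risk_n(\hf,f_0)\ge\frac{9}{16e}\,\frac\ell T=\frac9{16e}\,T^{-\kappa/(\kappa+1)} .
\]
The maximum of the two lower bounds is at least their average, which proves
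Theorem~\ref{thm:lower}. \qed

\end{document}
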